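\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\vol}{vol}
\newcommand{\FF}{\mathcal{FF}_N}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\epsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\title{Acylindrically hyperbolic groups and the exact rate of genericity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a formula for the growth rate of the non-Morse elements of an acylindrically hyperbolic group in an arbitrary word metric. When there are infinitely many, the rate is at least half that of the group, and suitable generating sets attain this bound. In $\Out(F_N)$, for every finite generating set, the elements that are not fully irreducible grow at exactly the larger of two rates: half the growth rate of the group, and the largest growth rate of a free factor stabilizer. An example shows that general acylindrically hyperbolic groups admit no such formula in terms of subgroups.
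\end{abstract}
\maketitle

\section{Introduction}

An element of a finitely generated group is \emph{Morse} if its powers form a quasi-geodesic which all quasi-geodesics with endpoints on it must follow closely. I. Choi proved that in an acylindrically hyperbolic group the proportion of Morse elements in word metric balls tends to $1$ \cite{Choi}. L. Ding and W. Yang then proved that the convergence is exponentially fast \cite{DY}. Their argument does not identify the exponent, and our purpose is to do so.

Let $S$ be a finite symmetric generating set of $G$, with word norm $\|\cdot\|_S$ and balls $B_S(n)$. Suppose that $G$ acts on a geodesic Gromov hyperbolic space $X\ni x_0$. We write $\|g\|_X=d_X(x_0,gx_0)$, and $\tau_X$ for the stable translation length. For $\mathcal A\subseteq G$ put
\[
\omega_S(\mathcal A)=\limsup_{n\to\infty}\frac{\log^+\#(\mathcal A\cap B_S(n))}{n},\qquad
\alpha_S(\mathcal A)=\lim_{\ep\to0}\omega_S\big(\{g\in\mathcal A:\|g\|_X\le\ep\|g\|_S\}\big),
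\]
and $\omega_S=\omega_S(G)$. Thus $\alpha_S$ counts only the elements that move at vanishing speed in $X$. We write $\asymp$ for equality up to multiplicative constants, for large $n$.

\begin{theorem}\label{thm:main}
Let $G$ be a finitely generated group with a non-elementary acylindrical action on a hyperbolic space $X$. Suppose that the set $\NN$ of non-Morse elements is infinite. Then the following hold for every $S$.
\begin{enumerate}
\item $\omega_S(\NN)=\max\{\omega_S/2,\ \alpha_S(\NN)\}$, and $\#(\NN\cap B_S(n))\ge c\,\#B_S(n/2)$ for some $c>0$ and all large $n$.
\item If $\alpha_S(\NN)<\omega_S/2$, then $\#(\NN\cap B_S(n))\asymp\#B_S(n/2)$.
\item $S$ is contained in a finite generating set $S'$ with $\alpha_{S'}(G)<\omega_{S'}/2$.
\end{enumerate}
\end{theorem}

So the order $\#B_S(n/2)$ is optimal, and every such group attains it. The proof needs less than acylindricity. We call an action \emph{proper at infinity} if there are no distinct elements $g_j\in G$ and points $y_j\in X$ such that $(g_jx_0)$ is bounded while $(y_j)$ and $(g_jy_j)$ both converge to points of $\partial X$.

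\begin{thm}\label{thm:general}
The three conclusions of Theorem \ref{thm:main} hold for every non-elementary action of $G$ that is proper at infinity, and every infinite conjugation-invariant set $\NN$ on which $\tau_X$ is bounded.
\end{thm}

This covers the action of $\Out(F_N)$ on the free factor graph $\FF$ (Lemma \ref{lem:OutProper}). In that case we can compute $\alpha_S$, and this is the main work of the paper. For a conjugacy class $A$ of nontrivial proper free factors, let $G_A$ be its stabilizer in $G$.

\begin{thm}\label{thm:Out}
Let $N\ge3$. Let $G$ be $\Out(F_N)$, or any finitely generated subgroup that contains a fully irreducible element and is not virtually cyclic. Let $M\ge 0$, and suppose that $\NN=\{g\in G:\tau_{\FF}(g)\le M\}$ is infinite. Then for every finite generating set $S$ of $G$,
\[
\lim_{n\to\infty}\frac{\log\#(\NN\cap B_S(n))}{n}=\max\Big\{\frac{\omega_S}{2},\ \max_A\ \omega_S(G_A)\Big\}.
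\]
If the second term is smaller than the first, then $\#(\NN\cap B_S(n))\asymp\#B_S(n/2)$.
\end{thm}

For $M=0$, the set $\NN$ consists of the elements that are not fully irreducible. Both terms of the maximum matter in $\Out(F_N)$. Theorem \ref{thm:general} gives generating sets with $\omega_S(\NN)/\omega_S=1/2$. On the other hand, some $G_A$ contains free groups of every rank $k$. Adding a basis of one of them and its inverses to $S$ makes the ratio at least $\log(2k-1)/\log(\#S+2k)$, which tends to $1$.

It is natural to ask for a formula in terms of subgroups in all acylindrically hyperbolic groups. There is none.

\begin{thm}\label{thm:example}
For every $\ep>0$ there is an acylindrically hyperbolic group with a finite generating set $S$ in which the non-Morse elements have growth rate at least $(1-\ep)\omega_S$, while every subgroup without Morse elements is cyclic and has growth rate $0$.
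\end{thm}

\subsection{Comparison with earlier work}
The closest results are in \cite{DY}. Ding and Yang prove $\alpha_S(G)<\omega_S$, so the rates above are smaller than $\omega_S$; our proofs do not use this. Propositions \ref{prop:conj} and \ref{prop:blocks} below are variants of their conjugacy shortening and of their anchored length estimate, proved here in $X$ rather than in a projection complex. The idea of shortening by conjugation is already in \cite{Choi}.

Conjugacy classes in hyperbolic groups have half the growth exponent, by J. Parkkonen and F. Paulin \cite{PP}. For the Teichm\"uller metric, S. Dowdall and H. Masur found the exponents of the finite order and of the reducible mapping classes \cite{DM}. Theorem \ref{thm:Out} is in the same spirit, but neither a distance formula nor a description of word geodesics is available in $\Out(F_N)$.

\subsection{Stationary geodesics}
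To compute $\alpha_S$ we pass to a shift-invariant measure on geodesic words with zero drift in $\FF$. Compactifying Outer space, as in \cite{Hor,GHL}, we obtain either an equivariant finite set of free factors or an equivariant point of $\partial\FF$. In the first case the entropy is at most the growth rate of a stabilizer. In the second case we prove that the entropy is zero.

This last step uses two classical ideas. One is the persistence of long leaf segments, from the theory of attracting laminations \cite{BFH}. The other is the combing by sphere surgery of A. Hatcher and K. Vogtmann \cite{HV}, of which Section \ref{sec:unfold} gives a self-contained algebraic version.

\subsection{Open questions}
When $\alpha_S(\NN)\ge\omega_S/2$ we obtain only the exponent.

\begin{question}
What is the order of magnitude of $\#(\NN\cap B_S(n))$ in this range?
\end{question}

For the non-Morse elements of $\Out(F_N)$, Theorem \ref{thm:Out} gives an upper bound, since fully irreducible elements are Morse.

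\begin{question}
Is this bound always attained? What is the exact rate for the elements that are not ageometric triangular fully irreducibles?
\end{question}

\subsection{Plans}
Section \ref{sec:prelim} collects the results that we quote. Sections \ref{sec:back} and \ref{sec:general} prove Theorems \ref{thm:main} and \ref{thm:general}. Sections \ref{sec:unfold} and \ref{sec:Out} prove Theorem \ref{thm:Out}, and Section \ref{sec:example} proves Theorem \ref{thm:example}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hyperbolic spaces}
Let $X$ be $\delta$-hyperbolic and put $K_{Lip}=1+\max_{s\in S}\|s\|_X$. Let $\Stab_K(x,y)$ be the set of elements of $G$ that move both $x$ and $y$ by at most $K$, and let $N_K$ denote closed $K$-neighborhoods. For a geodesic $\sigma:[0,D]\to X$, the \emph{position} of $z\in X$ along $\sigma$ is the Gromov product $P(z)=(z,\sigma(D))_{\sigma(0)}$. This function is $1$-Lipschitz and $P(\sigma(r))=r$. The following consequences of hyperbolicity are standard.

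\begin{fact}\label{fact:hyp}
There is $\Delta=\Delta(\delta)\ge1$ with the following properties.
\begin{enumerate}
\item If $P(z')-P(z)\ge\Delta$, then $\sigma([P(z),P(z')])\subseteq N_\Delta([z,z'])$.
\item If $\sigma$ joins $x$ to $gx$, then $d_X(g\sigma(r),\sigma(D-r))\le\Delta$ for $0\le r\le (D-\tau_X(g))/2-\Delta$.
\item Suppose $(y_{i-1},y_{i+1})_{y_i}\le K$ for $0<i<r$, and $d_X(y_i,y_{i+1})\ge2K+\Delta$ for $0<i<r-1$. Then all $y_i$ lie in $N_{K+\Delta}([y_0,y_r])$, and $d_X(y_0,y_r)\ge\sum_i d_X(y_i,y_{i+1})-r(2K+\Delta)$.
\item Elements of $\Stab_K(x,y)$ move each point of $[x,y]$ by at most $3K+\Delta$.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Lemma 25]{Ols}; see \cite[\S3]{Osin}}]\label{fact:polygon}
There is $c_1=c_1(\delta)$ such that the following holds for all sufficiently large $L$. Color the sides of a geodesic $r$-gon red and blue. Suppose that the total red length exceeds both $1000Lr$ and $1000$ times the total blue length. Then some red side contains two points at distance at least $L$ that both lie within $c_1$ of one other red side.
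\end{fact}

An acylindrical action is proper at infinity. Indeed, let $g_j,y_j$ be as in the definition, and let $p$ be a point far out toward $\lim y_j$. For large $i,j$ the elements $g_i^{-1}g_j$ lie in $\Stab_K(x_0,p)$, with $K$ independent of $p$. This contradicts acylindricity.

If an action is proper at infinity, every loxodromic $\varphi$ is WPD: for each $K$, the set $\Stab_K(x_0,\varphi^jx_0)$ is finite for large $j$. Hence $\varphi$ is Morse \cite{Sisto}, so $\tau_X$ vanishes on non-Morse elements. In particular Theorem \ref{thm:general} implies Theorem \ref{thm:main}.

\begin{fact}[{\cite{BF02}, \cite[\S6]{DGO}}]\label{fact:WPD}
Let $\varphi$ be a WPD loxodromic. The stabilizer $E(\varphi)$ of the pair of its endpoints $\varphi^\pm$ is virtually cyclic. If $b\notin E(\varphi)$, then $\varphi$ and $b\varphi b^{-1}$ have no common endpoint. The nearest point projections of the other translates of $E(\varphi)x_0$ to $E(\varphi)x_0$ have uniformly bounded diameter.
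\end{fact}

\subsection{Free groups}
Write $F=F_N$ with $N\ge3$. A \emph{marked graph} is a finite connected graph with unit edges and no vertex of valence one, whose fundamental group is identified with $F$ up to conjugacy. Its volume is its number of edges. Its \emph{natural edges} are the arcs between vertices of valence at least three; there are at most $3N-3$ of them.

The vertices of the \emph{spine} are the marked graphs with their valence two vertices forgotten. Two are adjacent if one is obtained from the other by collapsing a forest. The spine is connected and locally finite, and $\Out(F)$ acts on it properly and cocompactly \cite{CV}. We write $d_{sp}$ for its metric and fix a rose $R$.

Let $\overline{CV}=CV\cup\partial CV$ be the compactification of Outer space by projective classes of trees. Let $\langle T,\mu\rangle$ be the continuous invariant pairing between trees and currents that extends translation length \cite{KL09}. We write $|\mu|_Y$ for the pairing with the universal cover of a marked graph $Y$. Let $\mathcal M$ be the closed cone of currents consisting of limits of rescaled primitive conjugacy classes; its projectivization is compact. A tree in $\partial CV$ is \emph{arational} if every proper free factor acts freely and discretely on its minimal subtree.

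\begin{fact}\label{fact:Out}
\leavevmode
\begin{enumerate}
\item \cite{BF14} $\FF$ is hyperbolic, and its loxodromic elements are exactly the fully irreducible ones. There is a coarse equivariant projection $\pi:CV\to\FF$ which sends a rose near each of its petals.
\item \cite{BR} There is a continuous equivariant surjection from the arational trees to $\partial\FF$. Write $\mathcal T(\xi)$ for the fiber over $\xi$. If $T_j\in CV$ converge to $T$, then $\pi(T_j)\to\xi$ if and only if $T\in\mathcal T(\xi)$.
\item \cite[\S4]{BR} If a nonzero $\mu\in\mathcal M$ pairs to zero with one tree of $\mathcal T(\xi)$, then $\{T\in\overline{CV}:\langle T,\mu\rangle=0\}=\mathcal T(\xi)$. We then call $\mu$ \emph{dual} to $\xi$.
\item \cite[\S4]{BR}, \cite{KL10} To $\xi$ are associated equivariantly a minimal lamination $L_\xi$ without periodic leaves, and at most one unoriented conjugacy class $c_\xi$. Every current dual to $\xi$ is the sum of a current with support $L_\xi$ and a nonnegative multiple of $c_\xi$.
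\item \cite{Rey,Hor} There is an equivariant Borel map assigning to each non-arational tree in $\partial CV$ a nonempty finite set of conjugacy classes of nontrivial proper free factors.
\item \cite{BGH} There are Borel maps $\xi\mapsto p_j^\xi$ from $\partial\FF$ to the probability measures on $\Out(F)$ such that $\|gp_j^\xi-p_j^{g\xi}\|_1\to0$ for all $g$ and $\xi$.
\item \cite{FM} For roses $Y,Y'$, the least Lipschitz constant $\lambda(Y,Y')$ of an equivariant map between their universal covers is the maximum of $|c|_{Y'}/|c|_Y$ over primitive classes with $|c|_Y\le2$.
\end{enumerate}
\end{fact}

Item (6) is the Borel amenability of the action on arational trees. It descends to $\partial\FF$ because each $\mathcal T(\xi)$ is a finite-dimensional simplex \cite{Gui,BR}, and so has a canonical finite set of vertices; see also \cite{GHL}.

\section{Properness at infinity and backtracking}\label{sec:back}

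In this section and the next, the action of $G$ on $X$ is non-elementary and proper at infinity. The first lemma says that a segment which is crossed quickly acts as a bottleneck in $G$. Compare \cite[Lemma 3.3]{Sisto} and \cite[Lemma 3.1]{Choi}.

\begin{lem}\label{lem:bottle}
Given $K,M>0$, for every sufficiently large $L$ there is $\rho>0$ with the following property. Suppose that $d_S(a,b),d_S(a',b')\le ML$, and that two points at distance at least $L$ lie in $N_K([ax_0,bx_0])\cap N_K([a'x_0,b'x_0])$. Then $d_S(a,a')\le\rho$.
\end{lem}

\begin{proof}
Fix $K'$ and $M'$. We first show that $\Stab_{K'}(p,q)$ is finite whenever $p,q\in[ax_0,bx_0]$ are sufficiently far apart and $d_S(a,b)\le M'd_X(p,q)$.

Suppose not, and take counterexamples with $D_j=d_X(p_j,q_j)\to\infty$ and $p_j$ before $q_j$. Let $\gamma$ be a word geodesic from $a_j$ to $b_j$, and let $P$ be the position along $[p_j,q_j]$. Choose $t$ minimizing $P(\gamma_tx_0)-t/(2M')$. Then $P(\gamma_tx_0)\le D_j/2$, so at least $D_j/(2K_{Lip})$ steps remain after $t$. Moreover
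\[
P(\gamma_{t+i}x_0)-P(\gamma_tx_0)\ge i/(2M')\qquad(i\ge0).
\]
Translate so that $\gamma_t=id$. By Fact \ref{fact:hyp}(1), $x_0$ is boundedly close to $[p_j,q_j]$. Therefore $(\gamma_{t+i}x_0,q_j)_{x_0}\ge i/(2M')-C$, with $C$ independent of $i$ and $j$. Pass to a subsequence along which each $\gamma_{t+i}$ is eventually constant. Then $q_j$ converges to a boundary point.

Choose distinct $g_j\in\Stab_{K'}(p_j,q_j)$. The points $g_jq_j$ converge to the same boundary point, and $g_jx_0$ is bounded by Fact \ref{fact:hyp}(4). This contradicts properness at infinity.

Now fix one geodesic $[x_0,hx_0]$ for each $h\in B_S(ML)$, and let $\mathcal P$ be a finite $1$-dense subset of their union. There are $p,q,p',q'\in\mathcal P$, with $p,q$ on the same geodesic, such that $ap,a'p'$ are within $K+\delta+1$ of the first given point and $aq,a'q'$ are within $K+\delta+1$ of the second. For large $L$ we have $d_X(p,q)\ge L/2$. For fixed $p,q,p',q'$, any two possible values of $a^{-1}a'$ differ by an element of $\Stab_{4(K+\delta+1)}(p,q)$. This set is finite by the first part with $M'=2M$. So $a^{-1}a'$ ranges over a finite set.
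\end{proof}

Put $K_0=K_{Lip}+\Delta$. Let $\gamma$ be a path in $G$ whose orbit starts at the initial point of a geodesic $\sigma$. Let $t(r)$ be the first time at which its position along $\sigma$ is at least $r$. The \emph{crossing time} of $\sigma([r,r'])$ is $t(r')-t(r)$. If $r'\ge r+K_0$, the crossing time is positive, and Fact \ref{fact:hyp}(1) gives
\begin{equation}\label{eq:cross}
\sigma([r,r'])\subseteq N_{K_0}\big([\gamma_{t(r)}x_0,\gamma_{t(r')}x_0]\big).
\end{equation}
The crossing times of non-overlapping segments add up to at most the length of $\gamma$.

\begin{prop}\label{prop:conj}
For each $\ep>0$ there is $C$ such that every $g\in G$ can be written as $uhu^{-1}$ with
\[
2\|u\|_S+\|h\|_S\le\|g\|_S+C,\qquad \|h\|_X\le\tau_X(g)+\ep\|h\|_S+C.
\]
\end{prop}

\begin{proof}
Take $L\ge K_0$ and $\rho$ from Lemma \ref{lem:bottle} for $K=K_0+\Delta$ and $M=2/\ep$. Let $\gamma$ be a word geodesic from $id$ to $g$, of length $n$. Consider the pairs $s\le t$ with $d_S(g\gamma_s,\gamma_t)\le\rho$; the pair $(0,n)$ is one. Choose such a pair with $t-s$ minimal, and put $u=\gamma_s$ and $h=u^{-1}gu$. Then $\big|\|h\|_S-(t-s)\big|\le\rho$ and $n-t\ge s-\rho$. This gives the first inequality.

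Let $\sigma=[ux_0,gux_0]$, of length $D=\|h\|_X$. The path $\gamma|_{[s,t]}$ reaches position $D-K_{Lip}\rho$. Put $r_j=K_{Lip}\rho+jL$. For each $j\ge0$ with $r_{j+1}\le(D-\tau_X(g))/2-\Delta$, consider
\[
J_j=\sigma([r_j,r_{j+1}]),\qquad J_j^*=\sigma([D-r_{j+1},D-r_j]).
\]
These segments do not overlap. The endpoints of $gJ_j$ are $\Delta$-close to those of $J_j^*$ by Fact \ref{fact:hyp}(2).

Suppose that $J_j$ and $J_j^*$ both had crossing time at most $ML$. By \eqref{eq:cross} and Lemma \ref{lem:bottle}, the times $s'=t(r_j)$ and $t'=t(D-r_{j+1})$ would satisfy $d_S(g\gamma_{s'},\gamma_{t'})\le\rho$. Since $s<s'\le t'\le t$, this contradicts minimality. So there are at most $(t-s)/(ML)$ indices $j$. Hence
\[
D\le\tau_X(g)+2(t-s)/M+2(\Delta+K_{Lip}\rho+L),
\]
which gives the second inequality.
\end{proof}

\begin{prop}\label{prop:blocks}
For each $\ep>0$ and all sufficiently large $m$, every word geodesic $\gamma$ of length $n=km$ satisfies
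\[
\sum_{i=1}^k d_X(\gamma_{(i-1)m}x_0,\gamma_{im}x_0)\le2002\,d_X(\gamma_0x_0,\gamma_nx_0)+\ep n.
\]
\end{prop}

\begin{proof}
Call the left side $\Lambda$, and put $D=d_X(\gamma_0x_0,\gamma_nx_0)$ and $M=4004/\ep$. Take a large $L>c_1+K_0$ and the corresponding $\rho$ from Lemma \ref{lem:bottle}, for the constants $K_0+c_1$ and $2000M$.

Cut each of the $k$ geodesics in the sum into segments of length $2000L$ and one shorter remainder. Together with $[\gamma_nx_0,\gamma_0x_0]$ they form a polygon with $r\le\Lambda/(2000L)+k+1$ sides. Color a full segment red if the corresponding block of $\gamma$ crosses it in time at most $2000ML$, starting more than $\rho$ steps after the beginning of the block. Color all other sides blue. The total blue length $b$ satisfies
\[
b\le D+n/M+2000L(\rho+2)k.
\]

The conclusion of Fact \ref{fact:polygon} cannot hold. Two red sides from one block are non-overlapping pieces of a geodesic, and $L>c_1$. For red sides from different blocks, the crossings start more than $\rho$ steps apart on the geodesic $\gamma$, contrary to \eqref{eq:cross} and Lemma \ref{lem:bottle}. Therefore
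\[
\Lambda\le1000Lr+1001b\le\Lambda/2+1000L(k+1)+1001b.
\]
So $\Lambda\le2002D+\ep n/2+Ck$ with $C$ independent of $m$. Take $m\ge2C/\ep$.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

The next lemma uses the familiar insertion of a long loxodromic element, as in the extension lemma of \cite{Yang}.

\begin{lem}\label{lem:insert}
\leavevmode
\begin{enumerate}
\item There is $C$ such that $\#B_S(r)\,\#B_S(i)\le C(1+i)\,\#B_S(r+i)$ for all $r,i\ge0$.
\item For all but finitely many $a\in G$, there is $c>0$ such that $B_S(n)$ contains at least $c\,\#B_S(n/2)$ conjugates of $a$ for all large $n$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a loxodromic $\varphi$ and $b\notin E(\varphi)$. Let $\Phi_k=\{s\varphi^ks':s,s'\in\{id,b\}\}$. Since $b\varphi^+\ne\varphi^+$ and $b^{-1}\varphi^-\ne\varphi^-$, there is $K$, independent of $k$, such that for all $u,v\in G$ some $f\in\Phi_k$ satisfies
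\begin{equation}\label{eq:insert}
(u^{-1}x_0,fx_0)_{x_0}\le K,\qquad(f^{-1}x_0,vx_0)_{x_0}\le K.
\end{equation}
The first inequality alone can be achieved with $s'=id$.

Fix $K'$ and let $k$ be large. Given a geodesic $\sigma$ starting at $x_0$ and an integer $j$, there are boundedly many pairs $(u,f)\in G\times\Phi_k$ with $\lfloor\|u\|_X\rfloor=j$ and $ux_0,ufx_0\in N_{K'}(\sigma)$. Indeed, $j$ determines $ux_0$ up to an error $O(K'+1)$. For each $f$ it determines $ufx_0$ up to such an error and a choice of direction. The WPD property of $\varphi$ then bounds the number of $u$.

(1) Send $(u,v)\in B_S(r)\times B_S(i)$ to $U=ufv$, with $f$ as in \eqref{eq:insert}. By Fact \ref{fact:hyp}(3), $[x_0,Ux_0]$ passes within $K+\Delta$ of $ux_0$ and $ufx_0$. Also $\|u\|_X=\|U\|_X+O(1+i)$. So the map is $O(1+i)$-to-one, and its image lies in $B_S(r+i+O(1))$.

(2) Only finitely many elements fix the endpoints of two given independent loxodromics. So we may assume that $a\varphi^-\ne\varphi^-$ for a suitable $\varphi$. Send $u$ to $U=ufaf^{-1}u^{-1}$, where $f=s\varphi^k$ satisfies the first inequality in \eqref{eq:insert}. The product $(f^{-1}x_0,af^{-1}x_0)_{x_0}$ is bounded independently of $k$. For large $k$, Fact \ref{fact:hyp}(3) therefore applies to
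\[
x_0,\quad ux_0,\quad ufx_0,\quad ufaf^{-1}x_0,\quad Ux_0
\]
with a constant independent of $k$. It also gives $\|u\|_X=\|U\|_X/2+O(1)$. So the map is boundedly many to one, and $\|U\|_S\le2\|u\|_S+O(1)$.
\end{proof}

\begin{proof}[Proof of (1) and (2)]
The lower bounds follow from Lemma \ref{lem:insert}(2) and the inequality $\alpha_S(\NN)\le\omega_S(\NN)$.

For the upper bounds fix $\eta>0$, and write $g\in\NN\cap B_S(n)$ as in Proposition \ref{prop:conj}. Then $h\in\NN$, and $\|h\|_X\le2\ep\|h\|_S$ unless $\|h\|_S$ is bounded. If $\ep$ is small, there are $O(e^{(\alpha_S(\NN)+\eta)j})$ possible $h$ of length $j$. For each of them, $u\in B_S((n+C-j)/2)$. Submultiplicativity gives $\#B_S(i)\ge e^{\omega_Si}$, so by Lemma \ref{lem:insert}(1) this ball has $O\big((1+j)e^{-\omega_Sj/2}\#B_S(n/2)\big)$ elements. Hence
\[
\#(\NN\cap B_S(n))\le C'\,\#B_S(n/2)\sum_{j\le n+C}(1+j)\,e^{(\alpha_S(\NN)+\eta-\omega_S/2)j}.
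\]
Letting $\eta\to0$ proves (1). If $\alpha_S(\NN)<\omega_S/2$, the sum is bounded for small $\eta$, which proves (2).
\end{proof}

\begin{proof}[Proof of (3)]
Fix a loxodromic $\varphi$, and write $H=E(\varphi)=\langle\varphi\rangle H_0$ with $H_0\ni id$ finite. Let
\[
S_k=S\cup\{\varphi^ic:|i|\le k,\ c\in H_0\}^{\pm1}.
\]
If $b\notin H$, then $\varphi^p$ and $b\varphi^pb^{-1}$ generate a free group for some $p$. So the elements $\varphi^{pi}b\varphi^{pj}b^{-1}$, $1\le i,j\le k/p$, freely generate a semigroup. Their $S_k$-lengths are bounded, so $\omega_{S_k}\to\infty$. It remains to bound $\alpha_{S_k}(G)$. All constants below are independent of $k$.

Consider an $S_k$-path of length $j\ge2$ which meets $H$ exactly in its endpoints. Each of its edges is an $S$-edge or lies in another coset of $H$. By Fact \ref{fact:WPD}, its endpoints differ by an element $\varphi^ic$ with $|i|\le Cj$. If $k\ge2C$, this element has $S_k$-length at most $\lceil j/2\rceil<j$. Thus an $S_k$-geodesic never returns to a coset of $H$ that it has left.

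An element $g$ of $S_k$-length $n\ge1$ can therefore be written as $h_0s_1h_1\cdots s_rh_r$, where $r\le n$, $s_i\in S$, $h_i\in H$, and the $h_i$ are read in distinct cosets. Suppose that $\|g\|_X\le n$. Form the corresponding polygon in $X$, closed by $[gx_0,x_0]$, and color the sides of the $h_i$ red. By Fact \ref{fact:WPD}, the conclusion of Fact \ref{fact:polygon} fails for a large fixed $L$. So $\sum_i\|h_i\|_X\le C'n$. The orbit of $H$ grows linearly, so there are at most $e^{C''n}$ such expressions. Hence $\alpha_{S_k}(G)\le C''$.
\end{proof}

\section{Unfolding marked graphs}\label{sec:unfold}

From now until Section \ref{sec:example} we have $X=\FF$. We begin with three consequences of Fact \ref{fact:Out}(3). We normalize trees by the sum of the translation lengths of the classes of $R$-length at most $2$. The normalized trees form a compact set, and the normalizing factor of a nontrivial simplicial tree with unit edges is at least $1$.

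\begin{lem}\label{lem:dual}
If primitive classes $c_j$ converge to $\xi\in\partial\FF$, then every limit $\mu$ of the currents $c_j/|c_j|_R$ is dual to $\xi$.
\end{lem}

\begin{proof}
Take a rose with petal $c_j$. After normalization, a subsequence of these roses converges to a tree $T$, and $T\in\mathcal T(\xi)$ by Fact \ref{fact:Out}(2). Then $\langle T,\mu\rangle\le\lim1/|c_j|_R=0$.
\end{proof}

In particular dual currents exist, and $\mathcal T(\xi)$ is compact.

\begin{lem}\label{lem:OutProper}
The action of $\Out(F)$ on $\FF$ is proper at infinity.
\end{lem}

\begin{proof}
Suppose that $g_j,y_j$ violate the definition. We may take $y_j$ to be primitive classes $c_j$. Pass to a subsequence such that $c_j/|c_j|_R\to\mu$ and $g_j^{-1}R/\lambda_j\to T$, where $\lambda_j$ is the normalizing factor. Since the $g_j$ are distinct, $\lambda_j\to\infty$. Since $g_j^{-1}x_0$ is bounded, $T$ is not arational. So $\langle T,\mu\rangle>0$, by Lemma \ref{lem:dual} and Fact \ref{fact:Out}(3). Hence $|g_jc_j|_R/|c_j|_R\to\infty$. The same argument for $g_j^{-1}$ and $g_jc_j$ shows that the reciprocal tends to infinity along a further subsequence, which is absurd.
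\end{proof}

\begin{lem}\label{lem:girth}
For $\xi\in\partial\FF$ and $K>0$ there are $V(\xi,K)<\infty$ and a neighborhood $U(\xi,K)$ of $\xi$ with the following property. Let $\Gamma\to R$ be a marking-preserving map of marked graphs which sends edges to edges. Suppose that $|a|_\Gamma=|a|_R$ for some primitive class $a\in U(\xi,K)$. If $\vol\Gamma>V(\xi,K)$, then $\Gamma$ has girth greater than $K$.
\end{lem}

\begin{proof}
Otherwise we have $a_j\to\xi$ and graphs $\Gamma_j$ of girth at most $K$ with $\vol\Gamma_j\to\infty$. A shortest loop of $\Gamma_j$ is primitive and has $R$-length at most $K$. So we may assume that it represents a fixed class $b$.

Let $T_j$ be the one-edge free splitting given by a longest natural edge of $\Gamma_j$. The length of this edge tends to infinity. So $b$ is elliptic in $T_j$ for large $j$, and $\langle T_j,a_j\rangle=o(|a_j|_R)$. Let $T$ be a limit of the normalized $T_j$. It pairs to zero with a current dual to $\xi$, so it is arational. But $b$ is elliptic in $T$, a contradiction.
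\end{proof}

We take $V(\xi,K)$ minimal, which makes it upper semicontinuous in $\xi$. Fix a decomposition $F=Q*\langle a\rangle$.

\begin{prop}\label{prop:unfold}
To each vertex $Y$ of the spine, each $\psi\in\Out(F)$ and each $\theta\in(0,1)$ one can assign a marked graph $\Gamma_\theta(Y;\psi)$, with a marking-preserving map to $Y$ that sends edges to edges. The assignment is equivariant in $(Y,\psi)$ and has the following properties.
\begin{enumerate}
\item The class $\psi a$ has the same length in $\Gamma_\theta(Y;\psi)$ and in $Y$.
\item The volume of $\Gamma_\theta(Y;\psi)$ is nondecreasing in $\theta$. It equals $\vol Y$ for small $\theta$, tends to infinity as $\theta\to1$, and has jumps of size at most $2$. For fixed $Y$ and $\psi$, the volume determines the marked graph.
\item Each natural edge of $\Gamma_\theta(Y;\psi)$ maps to an immersed path in $Y$.
\item If $Y'$ is obtained from $Y$ by collapsing a forest, then $\Gamma_\theta(Y';\psi)$ is obtained from $\Gamma_\theta(Y;\psi)$ by collapsing the edges that map to this forest.
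\end{enumerate}
\end{prop}

\begin{proof}
We treat $\psi=id$ and define the other cases by translation. Fix a non-atomic probability measure $\mathfrak m$ on $\partial F$ which gives distinct masses to distinct clopen sets. It exists by the Baire category theorem.

For an edge $e$ of the universal cover $\tilde Y$, let $A_e\subseteq\partial F$ be the set of ends on the side of $e$ away from the attracting point $a^+$. Let $J_\theta$ be the union of the edges with $\mathfrak m(A_e)>\theta$. Since $\mathfrak m$ has no atoms, this subtree is the union of a ray to $a^+$ and finitely many edges. It exhausts $\tilde Y$ as $\theta\to0$. As $\theta$ increases it loses one terminal edge at a time, at a discrete set of parameters. Eventually it is a ray receding to $a^+$.

Glue copies of $\tilde Y$ along the Bass--Serre tree of $Q*\langle a\rangle$, by setting
\[
T_\theta=(F/Q\times\tilde Y)/\sim,\qquad (gQ,z)\sim(gaQ,z)\quad\text{for }g\in F,\ z\in gJ_\theta.
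\]
This is a tree, being a tree of trees glued along nonempty subtrees. Each copy embeds in it. The group $F$ acts diagonally, and the action is free because the projection to $\tilde Y$ is equivariant. Let $\Gamma_\theta$ be the quotient of the minimal subtree of $T_\theta$ by $F$.

(1) Take $p$ on the axis of $a$ with $[p,ap]\subseteq J_\theta$. Then $a(Q,p)=(aQ,ap)\sim(Q,ap)$. So the length of $a$ is at most its length in $Y$, and the projection gives the reverse inequality. This also shows that the ray to $a^+$ in $J_\theta$ eventually follows the axis of $a$ in $T_\theta$.

(2) For $\theta<\theta'$ there is an equivariant map $T_{\theta'}\to T_\theta$ sending edges to edges. The image of the minimal subtree contains the minimal subtree. So the volume is nondecreasing. If the volumes agree, the map $\Gamma_{\theta'}\to\Gamma_\theta$ is a homotopy equivalence that is bijective on edges, hence an isomorphism.

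Adding one edge to $J_\theta$ performs one equivariant Stallings fold on $T_\theta$. If both folded edges lie in the minimal subtree, this lowers the volume by $1$ or $2$. Otherwise it leaves the volume unchanged.

Let $Z\subseteq\tilde Y$ be a finite subtree whose translates cover $\tilde Y$. Only finitely many translates meet $Z$. So for small $\theta$ the rule $z\mapsto(gQ,z)$, for $z\in gZ$, is a well-defined equivariant section $\tilde Y\to T_\theta$. Then $\Gamma_\theta=Y$.

Finally, take $b\in Q\setminus\{id\}$. The axes of $b$ and $aba^{-1}$ lie in the copies $Q$ and $aQ$, which meet in $J_\theta$. So the distance between these axes tends to infinity as $\theta\to1$. Only finitely many marked graphs of bounded volume map to $Y$, so the volume tends to infinity.

(3) Suppose that two edges of the minimal subtree at a vertex $v$ have the same image $e$ in $\tilde Y$. They lie in different copies. Among the gluing sets between these copies, some $gJ_\theta$ contains the image of $v$ but not $e$. The ray in this gluing set from $v$ to $ga^+$ lies in the minimal subtree, by convexity and the proof of (1). It leaves $v$ along a third edge. So $v$ has valence at least three.

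(4) The edges that survive in $\tilde Y'$ keep their sets $A_e$. So the collapse $\tilde Y\to\tilde Y'$ maps the subtree $J_\theta$ of $\tilde Y$ onto that of $\tilde Y'$. It induces the stated collapse on $T_\theta$, and a collapse maps the minimal subtree onto the minimal subtree.
\end{proof}

Let $G\le\Out(F)$ be generated by $S$. The next lemma says that the unfolded graphs move slowly as long as their girth is large.

\begin{lem}\label{lem:slow}
There is $C_0=C_0(S)\ge2$ such that the following holds for every $S$-path $(g_t)$, every $\psi$ and every $\theta$. Put $R_t=g_tR$ and $\Gamma_t=\Gamma_\theta(R_t;\psi)$.
\begin{enumerate}
\item $d_{sp}(\Gamma_t,\Gamma_{t+1})\le C_0$.
\item If $\Gamma_t$ has girth greater than $3NC_0^m$, then $d_{sp}(\Gamma_t,\Gamma_{t+m})\le2$.
\item For $s\ge1$ we have $\vol\Gamma_0\le C_0\lambda\,(s+\vol\Gamma_s)$, where $\lambda=\max_{0\le t\le s}\lambda(R_t,R_0)$.
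\end{enumerate}
\end{lem}

\begin{proof}
Join $R_t$ to $R_{t+1}$ by a translate of one of finitely many fixed paths in the spine. Proposition \ref{prop:unfold}(4) gives (1).

An immersed path crosses boundedly many consecutive edges of a forest. So by Proposition \ref{prop:unfold}(3) and (4), there is $C$ with the following property. A natural edge of $\Gamma_t$ of length $\ell>C$ survives as a natural edge of $\Gamma_{t+1}$ of length at least $\ell/C$, and defines the same free splitting. Take $C_0\ge C$. In (2), the natural edges of $\Gamma_t$ of length at most $C_0^m$ form a forest, and all other natural edges survive until time $t+m$. Collapsing this forest gives a common collapse of $\Gamma_t$ and $\Gamma_{t+m}$.

For (3), lift a natural edge of $\Gamma_0$ to the universal cover. Follow it until time $s$, or until its length is at most $C$. Let $p_t,q_t\in\tilde R_t$ be the images of its endpoints; their distance is its length. The chosen paths in the spine give uniformly Lipschitz equivariant maps $\tilde R_{t+1}\to\tilde R_t$. These send $p_{t+1}$ and $q_{t+1}$ boundedly close to $p_t$ and $q_t$. Let $\phi_t:\tilde R_t\to\tilde R_0$ be equivariant and $\lambda$-Lipschitz, with $\phi_0$ the identity.

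Two equivariant $\lambda'$-Lipschitz maps $\tilde R_{t+1}\to\tilde R_0$ differ by at most $3\lambda'$ at each vertex. Indeed, both images lie within $\lambda'/2$ of the axes of two basis elements. These axes overlap in length at most $2\lambda'$, because the action is free. It follows that $\phi_{t+1}(p_{t+1})$ is $O(\lambda)$-close to $\phi_t(p_t)$, and likewise for $q$. Summing over $t$ bounds the original length by $\lambda\max\{C,\vol\Gamma_s\}+O(\lambda s)$. There are at most $3N$ natural edges, so (3) follows after enlarging $C_0$.
\end{proof}

\section{Proof of Theorem \ref{thm:Out}}\label{sec:Out}

Order $S$, and represent each element of $G$ by its lexicographically first geodesic word. Subwords of such \emph{normal words} are normal. Let $\Omega\subseteq S^{\mathbb Z}$ be the compact set of sequences all of whose finite subwords are normal, and let $\Sigma$ be the shift. For $w\in\Omega$ and $n\ge0$ put
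\[
g_n=w_1\cdots w_n,\qquad g_{-n}=(w_{-n+1}\cdots w_0)^{-1},\qquad R_{\pm n}=g_{\pm n}R.
\]
The \emph{drift} of an invariant probability measure is $\lim_n\E\|g_n\|_X/n$. We call $(w_i)_{i\le0}$ the past and $(w_i)_{i>0}$ the future.

\begin{lem}\label{lem:measure}
If $\alpha_S(G)>0$, there is an ergodic measure on $\Omega$ with zero drift and entropy at least $\alpha_S(G)$.
\end{lem}

\begin{proof}
There are $n_j\to\infty$ and sets $W_j$ of normal words of length $n_j$, such that $\log\#W_j\ge(\alpha_S(G)-o(1))n_j$ and $\|g\|_X=o(n_j)$ uniformly on $W_j$. Extend these words periodically, average over $W_j$ and over the $n_j$ shifts, and take a weak limit. The limit is invariant and is carried by $\Omega$. Its entropy is at least $\alpha_S(G)$, as in the proof of the variational principle \cite[Theorem 8.6]{Wal}.

Apply Proposition \ref{prop:blocks} to each of the $m$ ways of cutting a word into blocks of length $m$. This gives $\E\|g_m\|_X\le\ep m$ for large $m$, so the drift is zero. Almost every ergodic component then has zero drift, and some such component has entropy at least $\alpha_S(G)$.
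\end{proof}

\begin{prop}\label{prop:entropy}
Let $\nu$ be an ergodic measure on $\Omega$ with zero drift and entropy $h>0$. Then some $A$ satisfies $\liminf_n\frac1n\log\#(G_A\cap B_S(n))\ge h$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:Out} from Proposition \ref{prop:entropy}]
The action of $G$ is proper at infinity by Lemma \ref{lem:OutProper}. It is non-elementary by Fact \ref{fact:WPD}, so Theorem \ref{thm:general} applies. Each $G_A$ has bounded orbits and lies in $\NN$. Hence $\omega_S(G_A)\le\alpha_S(\NN)\le\alpha_S(G)$. By Lemma \ref{lem:measure} and Proposition \ref{prop:entropy}, some $G_A$ has lower growth rate at least $\alpha_S(G)$. So
\[
\alpha_S(\NN)=\alpha_S(G)=\max_A\omega_S(G_A),
\]
and a maximizing subgroup has equal upper and lower growth rates. Theorem \ref{thm:general} now gives both assertions, including the existence of the limit.
\end{proof}

The rest of this section proves Proposition \ref{prop:entropy}. A \emph{lift} is a probability measure on $\Omega\times\overline{CV}$ that projects to $\nu$ and is invariant under $(w,T)\mapsto(\Sigma w,w_1^{-1}T)$. Lifts exist by compactness. They are carried by $\Omega\times\partial CV$, by Poincar\'e recurrence, because the $g_n$ are distinct and the action on $CV$ is proper.

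Suppose first that some lift gives positive mass to non-arational trees. Then on a set of positive measure the map of Fact \ref{fact:Out}(5) takes a constant value $\Theta$. By Khintchine's recurrence theorem there is $c>0$ such that $\nu(g_n\Theta=\Theta)\ge c$ for a set of $n$ with bounded gaps. For these $n$, the Shannon--McMillan theorem gives at least $e^{hn-o(n)}$ normal words of length $n$ in the stabilizer of $\Theta$. A finite index subgroup of this stabilizer fixes some $A\in\Theta$, and the proposition follows.

We therefore assume that \emph{every lift is carried by arational trees}. We will prove that $h=0$, which is a contradiction.

\begin{claim}\label{claim:xi}
There is a measurable map $\xi:\Omega\to\partial\FF$ with $\xi_t:=\xi\circ\Sigma^t=g_t^{-1}\xi$. Moreover, $g_kx_0\to\xi$ in probability as $k\to+\infty$ and as $k\to-\infty$, along a set of density one. In particular, $\xi$ is a function of the past alone, and also a function of the future alone.
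\end{claim}

\begin{proof}
Take an ergodic component of the relatively independent joining of two lifts over $\nu$. It carries two equivariant boundary points $\xi$ and $\xi'$. Suppose that they differ. Choose a compact set $\mathcal K\subseteq\partial\FF$ and $D>0$ such that the event $\{\xi\in\mathcal K,\ (\xi,\xi')_{x_0}\le D\}$ has positive measure.

A typical orbit visits this event at a set of times $t$ of positive density. At these times $g_tx_0$ is boundedly close to a fixed quasi-geodesic from $\xi$ to $\xi'$. Since $\|g_t\|_X=o(t)$, balls of a fixed radius contain arbitrarily many of these points. The corresponding elements $g_s^{-1}g_t$ move $x_0$ a bounded distance, and send $g_t^{-1}\xi\in\mathcal K$ to $g_s^{-1}\xi\in\mathcal K$. There are infinitely many such elements. Passing to convergent subsequences in $\mathcal K$ and approximating by points of $\FF$, we contradict Lemma \ref{lem:OutProper}.

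So $\xi=\xi'$. Joining a lift with itself shows that its boundary point is a function $\xi(w)$. Joining two lifts shows that this function does not depend on the lift.

The averages over $1\le k\le n$ of the laws of $(w,R_k)$ are asymptotically invariant, and so are those of $(w,R_{-k})$. All their limit points are therefore lifts. Since the first marginal is always $\nu$, weak convergence extends to bounded test functions that are measurable in $w$ and continuous in $T$. Hence the average over $k$ of the expected distance from $R_{\pm k}$ to the compact set $\mathcal T(\xi(w))$ tends to zero. Fact \ref{fact:Out}(2) gives the stated convergence. Finally, for $k>0$ the element $g_k$ depends only on the future, and $g_{-k}$ only on the past.
\end{proof}

\begin{claim}\label{claim:zero}
Both $\E\log\lambda(R_0,R_n)$ and $\E\log\lambda(R_n,R_0)$ are $o(n)$.
\end{claim}

\begin{proof}
The two statements are exchanged by reversing time, so we prove the first. By subadditivity, $\Lambda=\lim_n\frac1n\E\log\lambda(R_0,R_n)$ exists. Suppose that $\Lambda>0$. The constant $C$ below depends only on $S$.

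\emph{Step 1: a leaf is stretched.} Let $f_n$ be the maximum of $\log(|\mu|_{R_n}/|\mu|_{R_0})$ over the currents dual to $\xi$. Then $|f_n|\le Cn$. By Fact \ref{fact:Out}(7) and stationarity,
\[
\E\log\lambda(R_0,R_{kn})\le\sum_{i=0}^{k-1}\E\max_c\log\frac{|c|_{R_n}}{|c|_{R_0}},
\]
where in the $i$-th term $c$ ranges over the primitive classes of length at most $2$ in $R_{-in}$. By Claim \ref{claim:xi} and Lemma \ref{lem:dual}, the right side is at most $k\E f_n+o(k)$. So $\E f_n\ge\Lambda n$, and $f_n\ge\Lambda n/2$ with probability at least $\Lambda/(2C)$.

When $c_\xi$ exists, the variables $|c_\xi|_{R_n}=|c_{\xi_n}|_R$ have a fixed distribution. So Fact \ref{fact:Out}(4) gives $p>0$ with the following property. For all large $n$, with probability at least $p$, some current supported on $L_\xi$ is stretched by a factor at least $e^{\Lambda n/2}$ between times $0$ and $n$. We work on this event.

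\emph{Step 2: a short segment persists.} Use the maps $\tilde R_t\to\tilde R_{t+1}$ given by fixed representatives of the generators. Realize a leaf of $L_\xi$ as an oriented line in each $\tilde R_t$. The \emph{parent} of an edge of the line at time $t+1$ is the first edge of the line at time $t$ whose image crosses it. The parent map is monotone, and an edge has at most $C$ children. Bounded cancellation \cite{Coo} gives the following property.
\begin{quote}
$(*)$ If any line contains a segment $u$ of the leaf at time $t$, then at time $t+1$ it contains the children of $u$, except for at most $C$ edges at each end.
\end{quote}
The \emph{weight} of an edge is its number of descendants at time $n$. Let $W_t$ be the largest weight at time $t$. Then $W_n=1$ and $1\le W_t/W_{t+1}\le C$. The stretch of a current is an average of the asymptotic stretches along the leaves in its support. So by Step 1 we can choose the leaf with $W_0\ge e^{\Lambda n/3}$.

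By Pliss's lemma there is $\kappa=\kappa(\Lambda,C)>0$ such that at least $\kappa n$ times $t\in[0,n)$ satisfy
\begin{equation}\label{eq:Pliss}
W_{t+j}\le e^{-\Lambda j/6}\,W_t\qquad(0\le j\le n-t).
\end{equation}
Fix $j_0$ with $2C\sum_{j>j_0}e^{-\Lambda j/6}\le1/2$. For such a time $t\le n-j_0$, take an edge of weight $W_t$. Let $u_t$ be the segment formed by its descendants at time $t+j_0$. It has at most $C^{j_0}$ edges and total weight $W_t$.

Apply $(*)$ repeatedly from time $t+j_0$ on. By \eqref{eq:Pliss}, the discarded edges have total weight at most $W_t/2$. So any line containing $u_t$ shares with the leaf, at time $n$, a segment of length at least
\begin{equation}\label{eq:persist}
W_t/2\ge\tfrac12e^{\Lambda(n-t)/6}.
\end{equation}

\emph{Step 3: a petal cannot be stretched.} Let $c$ be a petal of $R_n$. Every current dual to $\xi$ has $L_\xi$ in its support. By Claim \ref{claim:xi}, Lemma \ref{lem:dual} and stationarity, the following therefore holds with probability tending to $1$. For all but $\kappa n/4$ times $t\in[0,n]$, every leaf segment of $L_\xi$ in $\tilde R_t$ with at most $C^{j_0}$ edges lies on the axis of a conjugate of $c$.

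So we can choose $t\le(1-\kappa/4)n$ satisfying \eqref{eq:Pliss} such that $u_t$ lies on such an axis. By \eqref{eq:persist}, a leaf of $L_{\xi_n}$ then contains a power of a petal of $R$ with exponent at least $\frac12e^{\Lambda\kappa n/24}$. This happens with probability at least $p/2$, for all large $n$. But $L_{\xi_n}$ is closed and has no periodic leaf. So the largest such exponent is a finite random variable, and its law does not depend on $n$. This is a contradiction.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop:entropy}]
Fix $0<\ep<1$ and an integer $m\ge1/\ep$, and put $K=3NC_0^m$. Choose $V\ge N$ such that $V(\xi,K)\le V$ with probability at least $1-\ep/10$. Let $n$ be a large multiple of $2m$. Call $t\in\{0,m,\dots,n-m\}$ \emph{good} if $V(\xi_t,K)\le V$. By Markov's inequality, Claim \ref{claim:zero} and Kingman's theorem in both time directions, the following hold together with probability at least $0.8$:
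\begin{enumerate}
\item[(a)] at most $\ep n/m$ of these times are not good;
\item[(b)] $\lambda(R_t,R_0)\le e^{\ep n}$ and $\lambda(R_t,R_n)\le e^{\ep n}$ for $0\le t\le n$.
\end{enumerate}

\emph{Choice of a target.} Choose Borel maps $\Psi_k:\partial\FF\to\Out(F)$ with $\Psi_k(\eta)x_0\to\eta$ for each $\eta$. Let $q^\eta$ be the image of the measure $p_j^\eta$ of Fact \ref{fact:Out}(6) under the map $y\mapsto y\Psi_k(y^{-1}\eta)$. This map is equivariant in $(y,\eta)$. So, with $n$ fixed, we can take $j$ so large that for every $k$
\begin{equation}\label{eq:Reiter}
\E\,\|g_nq^{\xi_n}-q^{\xi}\|_1\le0.01.
\end{equation}
Given $w$, sample $\psi$ from $q^{\xi(w)}$. As $k\to\infty$, the class $\psi a$ tends to $\xi$ in probability. So for large $k$, with probability at least $0.9$,
\begin{enumerate}
\item[(c)] $g_t^{-1}\psi a\in U(\xi_t,K)$ for $0\le t\le n$.
\end{enumerate}

\emph{A short path in the spine.} Assume (a), (b) and (c). By Proposition \ref{prop:unfold}(2), we can choose $\theta$ such that the minimum of $\vol\Gamma_\theta(R_t;\psi)$ over the good times $t$ lies in $(V,V+2]$. Let $s$ be a good time attaining the minimum, and write $\Gamma_t=\Gamma_\theta(R_t;\psi)$.

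Only finitely many marked graphs of volume at most $V+2$ map to $R$. So $d_{sp}(\Gamma_s,R_s)$ is bounded independently of $n$. At every good time, $\Gamma_t$ has girth greater than $K$, by (c), Proposition \ref{prop:unfold}(1) and Lemma \ref{lem:girth}. So Lemma \ref{lem:slow}(1), (2) and (a) show that, for large $n$, both $\Gamma_0$ and $\Gamma_n$ are within distance
\[
2n/m+C_0\ep n+O(1)\le(3+C_0)\ep n
\]
of $R_s$. By (b) and Lemma \ref{lem:slow}(3), applied in both directions, $\Gamma_0$ and $\Gamma_n$ have volume at most $e^{2\ep n}$.

For $\psi\in\Out(F)$, let $\mathcal S(\psi)$ be the set of $g\in G$ such that $gR$ is within $(3+C_0)\ep n$ of some graph $\Gamma_\theta(R;\psi)$ of volume at most $e^{2\ep n}$. Such a graph is determined by its volume, and balls in the spine grow at most exponentially. Hence
\[
\#\mathcal S(\psi)\le e^{C_1\ep n},
\]
where $C_1$ depends only on $S$ and $N$. We have shown that with probability at least $0.7$ there is $s\in[0,n]$ with
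\[
g_s\in\mathcal S(\psi)\qquad\text{and}\qquad g_n^{-1}g_s\in\mathcal S(g_n^{-1}\psi).
\]

\emph{The entropy.} Suppose that this happens with $s\ge n/2$ with probability at least $0.35$. On that event, $w_1\cdots w_{n/2}$ is a prefix of the normal word of an element of $\mathcal S(\psi)$. Since $\xi$ is a function of the past, $\psi$ is conditionally independent of the future given the past. By Birkhoff's theorem, outside an event of probability $o(1)$, the conditional probability of $w_1\cdots w_{n/2}$ given the past is at most $e^{-hn/3}$. Therefore
\begin{equation}\label{eq:final}
0.3\le e^{C_1\ep n-hn/3}.
\end{equation}

Otherwise it happens with $s\le n/2$ with probability at least $0.35$. By \eqref{eq:Reiter}, the laws of $(\Sigma^nw,g_n^{-1}\psi)$ and $(w,\psi)$ differ by at most $0.01$. So with probability at least $0.34$, the word $w_{-n/2+1}\cdots w_0$ is a suffix of the normal word of an element of $\mathcal S(\psi)^{-1}$. Since $\xi$ is also a function of the future, the same argument with time reversed gives \eqref{eq:final}.

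Letting $n\to\infty$ gives $h\le3C_1\ep$. As $\ep$ is arbitrary, $h=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:example}}\label{sec:example}

Let $k\ge2$. Take generators $a_1,\dots,a_k,b_1,\dots,b_{100}$, and let $S$ consist of them and their inverses. For each nonempty positive word $v$ in the $a_i$, impose the relator
\[
r_v=b_1v\,b_2v^{-1}\,b_3v\,b_4v^{-1}\cdots b_{99}v\,b_{100}v^{-1}.
\]
A subword containing two $b$-letters determines $v$ and its own position. So a piece of $r_v$ has length at most $2|v|+1<|r_v|/50$. The resulting infinitely presented $C'(1/50)$ group $G$ is acylindrically hyperbolic \cite{GS}. Define a homomorphism $\chi:G\to\mathbb Z$ by $\chi(a_i)=1$ and $\chi(b_j)=0$.

We use the following criterion from \cite[\S4]{ACGH}. A geodesic in the Cayley graph of a $C'(1/6)$ group is Morse if and only if the length of its intersections with relator cycles is sublinear in the length of the cycle.

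Distinct positive words in the $a_i$ represent distinct elements, by Greendlinger's lemma. For such a word $v$, the line labeled $v^\infty$ is geodesic because of $\chi$. It contains at least $1/200$ of a cycle labeled $r_{v^n}$, for every $n$. So $v$ is not Morse. The non-Morse elements thus have growth rate at least $\log k$, while $\omega_S\le\log(2k+200)$. The ratio of these bounds tends to $1$.

It remains to show that every nontrivial $g\in\ker\chi$ is Morse. Indeed, $\chi$ then embeds every subgroup without Morse elements in $\mathbb Z$. Such a subgroup has at most $2n+1$ elements in $B_S(n)$.

Let $u$ be a shortest word representing a conjugate of $g$, and let $p$ be the line labeled $u^\infty$. Let $z$ be a common subword of $u^\infty$ and a cyclic conjugate $r$ of a relator or its inverse. We claim that
\[
|z|<2|u|\qquad\text{and}\qquad|z|\le0.52|r|.
\]
If $u$ contains a $b$-letter, the first bound holds because this letter occurs at most once in $r$. Otherwise $z$ is a positive or a negative word, whereas $\chi(u)=0$, so $|z|<|u|$. For the second bound, the first $|u|$ letters of $z$ make up at most half of $r$, by the choice of $u$. Any remaining letters form a subword that occurs twice in $r$, which is a piece.

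In particular $p$ is embedded, by Greendlinger's lemma. Consider a reduced diagram between a subpath of $p$ and a geodesic $\gamma$ with the same endpoints. A face whose exterior boundary is a single arc in one of these two sides has more than four interior arcs. By Strebel's classification of bigons (see \cite[\S3]{ACGH}), each face has one arc on $p$, one arc on $\gamma$, and at most two interior arcs. For a face labeled $r$, the first two arcs have lengths at least $0.46|r|$ and $0.44|r|$ respectively. Hence $|r|<5|u|$. So $p$ is a quasi-geodesic, and $\gamma$ stays within $5|u|$ of it.

A relator cycle of length at least $5|u|$ cannot contain the whole arc on $\gamma$ of a face, since this arc is too long to be a piece. Its intersection with $\gamma$ is connected. So this intersection consists of at most two partial arcs and one subpath of $p$, and has length at most $8|u|$. A limit of such geodesics $\gamma$ is a bi-infinite geodesic at finite Hausdorff distance from $p$, whose intersections with all relator cycles are bounded. It is Morse by the criterion, and hence so is $g$. \qed

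\end{document}
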